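\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\iu}{\mathrm{i}}
\DeclareMathOperator{\E}{E}

\title{Non-Adaptive Evaluation of Read-Once Formulas:\\ A PTAS for Arbitrary Depth, Costs, and $k$-of-$n$ Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In non-adaptive Stochastic Boolean Function Evaluation, a function $f$ of independent random bits is given, along with the bias of each bit and the cost of testing it. We must fix an order of the tests that minimizes the expected cost paid until the value of $f$ is known. The two classical cases are $k$-of-$n$ functions and read-once AND/OR formulas. A PTAS is known for the former under unit costs. For the latter, the best known algorithm is an $8$-approximation in pseudo-polynomial time.

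We give a deterministic PTAS for the common generalization: read-once formulas over AND, OR, NOT, and $k$-of-$n$ gates, with no restriction on depth, fan-in, costs, or probabilities. The formula may also contain arbitrary binary gates over a constant alphabet. As a consequence, there is a PTAS for every monadic second-order property of graphs of bounded treewidth, such as $s$-$t$ connectivity.

The main obstacle is that a deep formula amplifies small errors in the probabilities at its gates polynomially. We make the error at each threshold gate proportional to the gain offered by a slightly more expensive set of tests, and cancel it by buying this set with small probability.

We also show that the problem is NP-hard for read-once DNFs with two terms, and that no PTAS exists for unbounded alphabets unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

Stochastic Boolean Function Evaluation (SBFE), also called sequential testing, models the diagnosis of a system whose components are expensive to inspect; see~\cite{Unl25} for a recent survey. The state of the system is a known function $f(x_1,\dots,x_n)$ of independent bits. Bit $x_i$ equals $1$ with probability $p_i\in(0,1)$, and testing it costs $c_i\ge0$. Tests are performed one at a time until their outcomes determine the value of $f$, and we want to minimize the expected total cost.

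An adaptive policy chooses each test on the basis of earlier outcomes. A non-adaptive policy commits to a permutation in advance and reacts to the outcomes only by stopping. This paper is about computing the best non-adaptive policy.

Two families of functions have been central from the beginning. The first consists of the $k$-of-$n$ functions, which are $1$ iff at least $k$ inputs are. The second consists of the read-once AND/OR formulas, or equivalently the series--parallel systems. Both are special cases of \emph{read-once threshold formulas}: trees of $k$-of-$n$ gates in which each variable occurs once. These describe systems that are assembled hierarchically from redundant modules.

For a single $k$-of-$n$ gate, there is a $2$-approximation under arbitrary costs~\cite{GGHK18}. Nielsen, Rohwedder, and Schewior~\cite{NRS25} gave a PTAS under unit costs, which also covers all symmetric functions. It was the first PTAS for an SBFE problem, and they asked for schemes that handle arbitrary costs and other SBFE problems. For read-once AND/OR formulas, Happach, Hellerstein, and Lidbetter~\cite{HHL22} gave an $8$-approximation whose running time is pseudo-polynomial in the costs. For read-once threshold formulas in general, we know of no previous constant-factor approximation.

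\subsection{Our Contribution}

We work with \emph{read-once formulas of width $s$}. In such a formula each node computes one of $s$ values. A gate is either a threshold gate with any number of Boolean inputs, or an arbitrary function of at most two inputs. Width $2$ already includes all read-once formulas over AND, OR, NOT, parity, and $k$-of-$n$ gates. Our main result is the following.

\begin{restatable}{theorem}{ptasmain}\label{thm:ptas}
For every fixed $s$, there is a deterministic PTAS for computing an optimal non-adaptive policy for read-once formulas of width $s$, with arbitrary costs and probabilities.
\end{restatable}

For AND/OR formulas, this replaces the factor $8$ by $1+\eps$ and pseudo-polynomial time by polynomial time. For formulas with a single gate, it answers the arbitrary-cost question of~\cite{NRS25} in the $k$-of-$n$ case. (Symmetric functions in general are not covered.) Since table gates can simulate tree automata, we also obtain a meta-theorem.

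\begin{restatable}{corollary}{msomain}\label{cor:mso}
Fix $w$ and a monadic second-order formula $\psi(X)$. Suppose that the variables are attached to distinct vertices or edges of a given labeled graph of treewidth at most $w$, and that $f(x)=1$ iff $\psi$ holds for the set of those with $x_i=1$. Then there is a PTAS for computing an optimal non-adaptive policy for $f$.
\end{restatable}

Examples are $s$-$t$ connectivity and global connectivity in graphs of bounded treewidth, and Boolean circuits of bounded treewidth.

We outline the proof of Theorem~\ref{thm:ptas}. A random shift, as in~\cite{Sit21,NRS25}, reduces the task to choosing a constant number of nested sets of tests. We choose them by a dynamic program over the formula, which keeps a polynomial-size list of candidates at every node. For a gate with two inputs, it suffices to combine the two lists and round. The difficulty lies in threshold gates of large fan-in.

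At such a gate we must pick one candidate per child so as to control several tail probabilities of sums of independent bits at once. These probabilities seem to be needed to inverse-polynomial accuracy, because formulas amplify errors~\cite{Val84}. For instance, shifting all input probabilities of a recursive $3$-majority from $1/2$ by a tiny $\delta$ shifts the output probability by about $n^{0.37}\delta$. At this accuracy, however, there are superpolynomially many distinguishable distributions of sums~\cite{DKS16}. The milestone technique of~\cite{NRS25} avoids errors altogether by exact dominance. It relies on the inputs being single variables, ordered by probability, whereas our inputs are subformulas that each offer many incomparable candidates.

Our solution is to measure the error against a \emph{reference}. This is a set $R$ of tests that essentially matches the unknown target in the relevant tail probability, but costs $O(\log n)$ times as much. Let $G$ be the amount by which adding $R$ would improve the target. We show that the target can be approximated in polynomial time up to an error of about $2\delta G$, where $1/\delta$ is polylogarithmic. Adding $R$ with probability $2\delta$ then gains back the error, so that in expectation almost nothing is left to amplify. The expected extra cost is an $O(\delta\log n)$ fraction. By exempting the largest child of each gate, we incur it only $O(\log n)$ times per variable. The randomness appears only in the analysis.

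To approximate within $\delta G$, we distinguish two regimes. If $G$ is not too small, a few coarsely rounded moments suffice. If $G$ is very small, a Rayleigh-type inequality shows that the tail probability is almost linear on the relevant region, with coefficients that can be read off the reference.

Our second result shows that both the approximation and the bound on the width are necessary.

\begin{restatable}{theorem}{hardmain}\label{thm:hard}
Computing an optimal non-adaptive policy is NP-hard for read-once DNFs with two terms. If the width is part of the input, then approximating it within $4-\eps$ is NP-hard for every $\eps>0$, even without threshold gates.
\end{restatable}

\subsection{Further Related Work}

Optimal adaptive policies can be found in polynomial time for $k$-of-$n$ functions~\cite{BD81,SB84} and for AND/OR formulas of depth two (see~\cite{GHJM06}). Theorem~\ref{thm:hard} shows that, at depth two, the non-adaptive problem is the harder one. Hellerstein, Plank, and Schewior~\cite{HPS26} gave an adaptive constant-factor approximation for a conjunction of $k$-of-$n$ gates under unit costs. The adaptivity gap of read-once formulas is unbounded~\cite{HKLW22}, so our benchmark has to be the best non-adaptive policy. For the unit-cost unanimous-vote problem, there is an exact non-adaptive algorithm~\cite{KHMMY25}, and a PTAS for its $d$-ary version~\cite{BDHL26}.

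Several of our tools are known. Keeping one solution per rounded vector of objectives is the usual way to build approximate Pareto sets~\cite{PY00}. Rounding sums along a shallow tree to save states appears in~\cite{Lam14}. Sums of independent bits have been approximated through their moments and Fourier transforms in~\cite{Roos00,DP15,DKS16}; Lemma~\ref{lem:tail} is a relative-error variant. The inequality behind Lemma~\ref{lem:rayleigh} is of the kind studied in~\cite{CW06}. What we believe to be new is the approximation relative to a reference and its use to cancel errors (Lemmas~\ref{lem:gate} and~\ref{lem:relative}).

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, $z^+=\max\{z,0\}$, and $c(S)=\sum_{i\in S}c_i$. For vectors, $\le$ and the maximum $\vee$ are coordinatewise. All input numbers are rational, and $I$ is the encoding length of the instance, which we assume to exceed a suitable constant. \emph{Polynomial} means $I^{O(1)}$ and \emph{polylogarithmic} means $(\log I)^{O(1)}$, for fixed $\eps$ and $s$.

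A \emph{read-once formula of width $s$} is a rooted tree in which each node $g$ computes a value $X_g\in\{0,\dots,s-1\}$, and the root computes $f$. Every node is one of the following:
\begin{itemize}
\item a leaf that computes a variable $x_i$, where no variable occurs twice;
\item a \emph{table gate}, which has at most two children and computes an arbitrary, explicitly given function of their values;
\item a \emph{threshold gate}, whose children take only the values $0$ and $1$, and which computes $1$ if at least a given number of them do, and $0$ otherwise.
\end{itemize}
We may assume that each threshold gate is non-constant, has at least two children, and has no constant child. Indeed, constant children can be deleted after adjusting the threshold, degenerate threshold gates can be replaced by table gates, and variables that disappear can be tested last. Let $V_g$ be the set of indices of the variables below $g$, let $|g|$ be the number of nodes in the subtree of $g$, and let $N$ be the total number of nodes.

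For $S\subseteq[n]$, let $A_g(S)$ be the random set of values that $g$ takes on the inputs agreeing with $x$ on $S$. The \emph{status} of $g$ is $Y_g(S)=(X_g,A_g(S))$. It depends on $S$ only through $S\cap V_g$, and $A_g(S)$ shrinks as $S$ grows. The children of a gate have disjoint variables. Hence their statuses are independent, and $A_g(S)$ is the image under the gate of the product of their sets.

For a threshold gate $g$ with $M$ children and threshold $k_1$, let $k_0=M-k_1+1$. For $v\in\{0,1\}$, we have $X_g=v$ iff at least $k_v$ children $h$ have $X_h=v$. Likewise, $A_g(S)=\{v\}$ iff at least $k_v$ children have $A_h(S)=\{v\}$. The distribution of every status can therefore be computed bottom-up in polynomial time. All its probabilities have $O(I)$ bits, and the positive ones are at least $2^{-I}$.

Let $U(S)=\Pr[|A_{\mathrm{root}}(S)|>1]$ be the probability that testing $S$ leaves $f$ undetermined. For a permutation $\pi$, let $\pi[t]$ be the set of variables in its longest prefix of cost at most $t$. The policy $\pi$ pays more than $t$ iff $\pi[t]$ leaves $f$ undetermined, so
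\begin{equation}\label{eq:cost}
\E[\cost(\pi)]=\int_0^\infty U(\pi[t])\,dt .
\end{equation}
This can be evaluated in polynomial time. We let $\pi^\star$ be an optimal permutation and $\OPT$ its expected cost.

Finally, for $q\in[0,1]^m$ and an integer $k$, let $T_k(q)$ be the probability that a sum of $m$ independent bits with means $q_1,\dots,q_m$ is at least $k$. This function is multilinear and non-decreasing.

\section{PTAS for Read-Once Formulas}

This section proves the main theorem.

\ptasmain*

Section~\ref{sec:reduction} reduces the problem to a variant with a bounded number of nested sets. Section~\ref{sec:bounded} solves this variant, given a subroutine for threshold gates. The subroutine is developed in Sections~\ref{sec:gate} and~\ref{sec:tails}.

\subsection{Reduction to the Bounded Variant}\label{sec:reduction}

Fix a constant $b$. A \emph{chain} at node $g$ is a tuple $\bS=(S_1,\dots,S_b)$ with $S_1\subseteq\dots\subseteq S_b\subseteq V_g$. Unions of chains are taken componentwise. A \emph{penalty} at $g$ is a non-negative function $\varphi(v,A)$, defined for $v\in A\subseteq\mathrm{range}(X_g)$, that is non-decreasing in $A$. We put $\varphi[S]=\E[\varphi(Y_g(S))]$. For example, $U(S)=\varphi[S]$ for a penalty at the root.

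Let $\alpha,\beta\ge1$. A random chain $\bS$ \emph{$(\beta,\alpha)$-imitates} a chain $\bS^\star$ at $g$ if, for all $j\in[b]$ and all penalties $\varphi$,
\begin{equation}\label{eq:imitate}
\E\big[(c(S_j)-c(S_j^\star))^+\big]\le(\beta-1)\,c(S_j^\star)
\qquad\text{and}\qquad
\E\big[\varphi[S_j]\big]\le\alpha\,\varphi[S_j^\star].
\end{equation}
A list of chains is a \emph{$(\beta,\alpha)$-cover} of $g$ if every chain at $g$ is $(\beta,\alpha)$-imitated by some random member of the list. The distribution of this member need not be known.

\begin{lemma}\label{lem:cover}
For all fixed $b\ge 1$ and $\eta\in(0,1)$, a $(1+\eta,1+\eta)$-cover of the root can be computed in polynomial time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ptas} assuming Lemma~\ref{lem:cover}]
Assume that $1/\eps\ge2$ is an integer and that some cost is positive. Compute the cover for $b=\eps^{-2}$ and $\eta=\eps^4$. For $j\in\mathbb Z$, let $t_j=(1+\eps)^j$ and $P_j=\pi^\star[t_j]$. Since $t_j-t_{j-1}=\eps t_j/(1+\eps)$, Equation~\eqref{eq:cost} gives $\sum_j\eps t_jU(P_j)\le(1+\eps)\OPT$.

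For an offset $o\in[b]$, define weights $\lambda_j=\eps t_j+2t_j\cdot\mathbf 1[j\equiv o\bmod b]$. By averaging, some offset satisfies
\begin{equation}\label{eq:shift}
\sum_j\lambda_jU(P_j)\le\Big(1+\frac{2}{\eps b}\Big)(1+\eps)\OPT=(1+2\eps)(1+\eps)\OPT .
\end{equation}
The algorithm tries all offsets and returns the best permutation found, so we fix this one. Partition $\mathbb Z$ into blocks of $b$ consecutive indices, each ending in an index congruent to $o$.

For each block $J$, we choose a chain $(S_j)_{j\in J}$ with
\begin{equation}\label{eq:block}
c(S_j)\le(1+\eps)t_j\quad(j\in J),\qquad
\sum_{j\in J}\lambda_jU(S_j)\le\frac{1+\eta}{1-\eps}\sum_{j\in J}\lambda_jU(P_j).
\end{equation}
If all $t_j$ in the block are below the smallest positive cost, we let each $S_j$ be the set of free variables. If all are at least $c([n])$, we let $S_j=[n]$. Polynomially many blocks remain. For each of them we take the member of the cover that minimizes $\sum_{j\in J}\lambda_jU(S_j)$ subject to the cost bounds.

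To verify~\eqref{eq:block}, consider a random member that imitates $(P_j)_{j\in J}$. By Markov's inequality, it violates one of the cost bounds with probability at most $b\eta/\eps=\eps$. Conditioning on no violation increases its expected objective by a factor of at most $1/(1-\eps)$. Hence some member satisfies~\eqref{eq:block}.

The permutation $\pi$ tests the sets $S_j$ in increasing order of $j$ and skips repeated variables. Let $e(j)$ be the last index of the block preceding that of $j$. The sets within a block are nested and $(1+\eps)^b\ge2$, so all of $S_j$ has been tested by the time
\[
C_j:=(1+\eps)\big(t_j+2t_{e(j)}\big)
\]
has been spent. The numbers $C_j$ increase from $0$ to $\infty$, and $C_{j+1}-C_j\le(1+\eps)\lambda_j$. By~\eqref{eq:cost}, \eqref{eq:block}, and~\eqref{eq:shift},
\[
\E[\cost(\pi)]\le\sum_j(C_{j+1}-C_j)U(S_j)\le(1+\eps)\sum_j\lambda_jU(S_j)\le(1+O(\eps))\OPT .
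\]
Rescaling $\eps$ completes the proof.
\end{proof}

\subsection{Algorithm for the Bounded Variant}\label{sec:bounded}

We fix a small tolerance $\tau$, which may be lost at every node, and a larger tolerance $\gamma$, which will be lost only logarithmically often:
\[
\tau=\frac{\eta}{4N},\qquad \gamma=\frac{\eta}{4\lceil\log_2(2N)\rceil}.
\]

Consider a threshold gate $g$ with children $h_0,h_1,\dots,h_m$, where $|h_0|$ is largest. We call $h_1,\dots,h_m$ \emph{light}; they satisfy $|h_i|\le|g|/2$. Suppose that a polynomial-size list $\cL_i$ of chains is given for each light child. A \emph{selection} is the union of one chain from each of $\cL_1,\dots,\cL_m$. For $v\in\{0,1\}$ and $S\subseteq[n]$, let
\[
a^v=\big(\Pr[X_{h_i}=v]\big)_{i\in[m]},\qquad
q^v(S)=\big(\Pr[A_{h_i}(S)=\{v\}]\big)_{i\in[m]}.
\]
Then $a^v\in(0,1)^m$ and $q^v(S)\le a^v$, and $q^v$ is non-decreasing in $S$. The \emph{deficit} of $S$ is
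\[
D^v_k(S)=T_k(a^v)-T_k(q^v(S))\ge0 .
\]
It vanishes if $k\notin[m]$. The next lemma is the core of the paper.

\begin{lemma}\label{lem:gate}
One can compute in polynomial time a list $\cM$ of chains on $V_g\setminus V_{h_0}$ with the following property. For every selection $\bS^\star$, there is a random member $\bS$ of $\cM$ such that, for all $j\in[b]$, $v\in\{0,1\}$, and $k\in\{k_v-1,k_v\}$,
\[
\E\big[(c(S_j)-c(S^\star_j))^+\big]\le\gamma\,c(S_j^\star)
\qquad\text{and}\qquad
\E\big[D^v_k(S_j)\big]\le(1+\tau)\,D^v_k(S^\star_j).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cover} assuming Lemma~\ref{lem:gate}]
We start with two properties of imitation.

\emph{Composition.} Suppose that $\bS'$ $(\beta',\alpha')$-imitates $\bS^\star$ and that, conditioned on each value of $\bS'$, the chain $\bS''$ $(\beta'',\alpha'')$-imitates this value. Then $\bS''$ $(\beta'\beta'',\alpha'\alpha'')$-imitates $\bS^\star$. This is immediate for penalties. For costs, the expected excess is at most
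\[
(\beta''-1)\E[c(S_j')]+(\beta'-1)c(S_j^\star)\le(\beta'\beta''-1)c(S_j^\star).
\]

\emph{Union.} Suppose that, for each child $h$ of $g$, an independent random chain $(\beta_h,\alpha_h)$-imitates the restriction of $\bS^\star$ to $V_h$. Then their union $(\max_h\beta_h,\prod_h\alpha_h)$-imitates $\bS^\star$ at $g$. For costs, this follows from subadditivity of $z\mapsto z^+$. For penalties, replace the children one at a time. A penalty at $g$, averaged over the statuses of all children but $h$, is a penalty at $h$.

\medskip
We now compute, bottom-up, a $(\beta_g,\alpha_g)$-cover of each node $g$, where
\[
\beta_g=(1+\tau)^{|g|}(1+\gamma)^{\log_2|g|},\qquad \alpha_g=(1+\tau)^{2|g|}.
\]
At the root, both numbers are at most $e^{\eta/2}\le1+\eta$. At a leaf we list all chains. At an inner node we first form a preliminary list and then prune it.

To prune, we classify a chain by the numbers $c(S_j)$ and $\Pr[Y_g(S_j)=y]$, for all $j$ and all statuses $y$. Each positive number is rounded down to a power of $1+\tau$, and we keep one chain per class. Every chain is $(1+\tau,1+\tau)$-imitated by the representative of its class. There are $(I/\tau)^{O(bs2^s)}$ classes, so the size of the pruned list is bounded by a polynomial that does not depend on the depth. It remains to construct a preliminary $(\beta_g/(1+\tau),\alpha_g/(1+\tau))$-cover.

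For a table gate, the list of all unions of one chain per child is such a cover, by the union property.

For a threshold gate, we apply Lemma~\ref{lem:gate} to the covers of the light children. We then list all unions of a member of $\cM$ with a member of the cover of $h_0$. Given a chain $\bS^\star$ at $g$, first imitate it independently in all children. Then replace the resulting selection by the random member of $\cM$ from Lemma~\ref{lem:gate}.

On the light children, the cost factor is at most $(1+\gamma)\max_{i\ge1}\beta_{h_i}$ by composition. On $h_0$ it is $\beta_{h_0}$. Both are at most $\beta_g/(1+\tau)$, because $\log_2|h_i|+1\le\log_2|g|$ for $i\ge1$.

For penalties, the first step loses a factor $\prod_i\alpha_{h_i}=(1+\tau)^{2|g|-2}$. We must show that the second step loses at most $1+\tau$. Let $u^v(S)=\Pr[Y_g(S)=(v,\{0,1\})]$. Since $g$ is Boolean, $\varphi[S]$ is a non-negative constant plus a non-negative combination of $u^0(S)$ and $u^1(S)$. Write $a_0=\Pr[X_{h_0}=v]$ and $q_0=\Pr[A_{h_0}(S)=\{v\}]\le a_0$. Conditioning on $h_0$ gives
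\begin{align*}
u^v(S)&=\Pr[X_g=v]-\Pr[A_g(S)=\{v\}]\\
&=(a_0-q_0)\big(T_{k_v-1}(a^v)-T_{k_v}(a^v)\big)+q_0D^v_{k_v-1}(S)+(1-q_0)D^v_{k_v}(S).
\end{align*}
All terms are non-negative, and the second step does not change $q_0$. So it multiplies $u^v(S_j)$, and hence $\varphi[S_j]$, by at most $1+\tau$ in expectation.
\end{proof}

\subsection{Algorithm for Threshold Gates}\label{sec:gate}

The goal of this subsection is to prove Lemma~\ref{lem:gate}. We first describe how we search through the exponentially many selections.

A \emph{statistic} assigns a non-negative rational of polynomial bit length to each pair of an index $i\in[m]$ and a chain in $\cL_i$. Its value on a selection is the sum of the $m$ chosen numbers. Each statistic comes with a \emph{tolerance} $\theta\in(0,1]$. Two selections \emph{match} in it if each of the two values is at most $1+\theta$ times the other. We use two kinds of statistics:
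\begin{itemize}
\item a statistic is \emph{fine} if $1/\theta$ is polynomial;
\item it is \emph{coarse} if $1/\theta$ is polylogarithmic and all assigned numbers lie in $[I^{-O(1)},I^{O(1)}]$.
\end{itemize}
A \emph{sketch} consists of $O(1)$ fine and $O(\log\log I)$ coarse statistics. The union of constantly many sketches is again a sketch.

\begin{lemma}\label{lem:match}
Given a sketch, one can compute in polynomial time a set of selections such that every selection matches one of them in all statistics of the sketch.
\end{lemma}

\begin{proof}
Arrange $[m]$ as the leaves of a binary tree with $L=\lceil\log_2m\rceil+1$ levels. At a leaf $i$, start from $\cL_i$. At an inner node, start from all combinations of the partial selections kept at its children. At every node, round each positive partial sum down to a power of $1+\theta/(2L)$, where $\theta$ is the tolerance of its statistic, and keep one partial selection per rounded vector.

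Sums of non-negative numbers preserve multiplicative errors. The total error is therefore at most $(1+\theta/(2L))^L\le1+\theta$. A fine statistic has polynomially many rounded values, and a coarse one has polylogarithmically many. The number of rounded vectors is thus $I^{O(1)}\cdot2^{O((\log\log I)^2)}$, which is polynomial.
\end{proof}

A \emph{coordinate} is a triple $(j,v,k)$ with $j\in[b]$, $v\in\{0,1\}$, and $k\in\{k_v-1,k_v\}\cap[m]$. There are at most $4b$ coordinates. When a coordinate is fixed, we abbreviate $T=T_k$, $D=D^v_k$, and $a=a^v$. For selections $\bS$ and $\bS^\star$, we write $q=q^v(S_j)$ and $q^\star=q^v(S_j^\star)$. We measure how far $q^\star$ is from a reference vector $r$ by
\[
d(q^\star,r)=\big(T(q^\star\vee r)-T(q^\star)\big)+\big(T(q^\star\vee r)-T(r)\big).
\]
The following lemma says that a sketch can pin down $T$ up to a small fraction of this quantity, however small the quantity is. Its proof is deferred to Section~\ref{sec:tails}.

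\begin{lemma}\label{lem:relative}
Fix a coordinate. Let $r\in[0,1)^m$ have polynomial bit length, and let $\delta\in(0,1)$ be such that $1/\delta$ is at most polylogarithmic. One can compute polynomially many sketches such that, for every selection $\bS^\star$ with $T(q^\star)>0$, one of them has the following property. Every selection $\bS$ that matches $\bS^\star$ in this sketch satisfies
\[
|T(q)-T(q^\star)|\le\delta\,d(q^\star,r)
\qquad\text{and}\qquad
|T(q\vee r)-T(q^\star\vee r)|\le\delta\,d(q^\star,r).
\]
\end{lemma}

We use this lemma twice. The first use is to construct a good reference, separately for each coordinate.

\begin{lemma}\label{lem:reference}
Fix a coordinate and a budget $C\ge0$. One can compute in polynomial time a set $R\subseteq V_g\setminus V_{h_0}$ with $c(R)=O(\log(1/\tau))\cdot C$ such that $D(R)\le(1+\tau)D(S_j^\star)$ for every selection $\bS^\star$ with $c(S^\star_j)\le C$.
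\end{lemma}

\begin{proof}
For a vector $r$, we generate \emph{candidates} as follows. Take each sketch of Lemma~\ref{lem:relative} for $r$ and $\delta=1/4$, add the statistic $c(S_j)$ with tolerance $1$, and apply Lemma~\ref{lem:match}. The candidates are the empty set and the sets $S_j$ of all resulting selections with $c(S_j)\le2C$.

Let $R_0$ be a candidate for $r=a$ of minimum deficit. Given $R_t$, generate the candidates for $r=q^v(R_t)$, and obtain $R_{t+1}$ by adding to $R_t$ the candidate that minimizes the deficit of the union. We return $R=R_t$ for $t=\lceil\log_2(1/\tau)\rceil$. The cost bound is clear.

It suffices to compare $R$ with a selection $\bS^\star$ of minimum deficit subject to $c(S_j^\star)\le C$. If $T(q^\star)=0$, then every set has deficit at most $D(S_j^\star)$, so assume $T(q^\star)>0$. Let $\Delta_t=D(R_t)-D(S_j^\star)$. Since $d(q^\star,a)=D(S_j^\star)$, we have $\Delta_0\le D(S^\star_j)/4$.

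Suppose that $\Delta_t>0$, and let $r=q^v(R_t)$, so that $\Delta_t=T(q^\star)-T(r)$. Put $\Gamma=T(q^\star\vee r)-T(r)\ge\Delta_t$. Then $d(q^\star,r)=2\Gamma-\Delta_t\le2\Gamma$, and some candidate satisfies
\[
T(q\vee r)\ge T(q^\star\vee r)-\Gamma/2\ge T(r)+\Delta_t/2 .
\]
As $q^v(R_t\cup S_j)\ge q\vee r$, it follows that $\Delta_{t+1}\le\Delta_t/2$. Since $\Delta_t$ never increases, its final value is at most $\tau D(S_j^\star)$.
\end{proof}

The second use of Lemma~\ref{lem:relative} handles all coordinates at once.

\begin{proof}[Proof of Lemma~\ref{lem:gate}]
Fix $\bS^\star$. The algorithm makes several guesses about it, each from polynomially many possibilities. The list $\cM$ collects the output of all guesses.

For each $j$, guess the number $C_j$ that is $0$ if $c(S_j^\star)=0$, and is the smallest power of two that is at least $c(S_j^\star)$ otherwise. For each coordinate $(j,v,k)$, compute the set $R^{j,v,k}$ of Lemma~\ref{lem:reference} with budget $C_j$. Let $R_j$ be the union of the sets $R^{j',v,k}$ with $j'\le j$. Then $\bR=(R_1,\dots,R_b)$ is a chain, and $c(R_j)\le Q\,c(S_j^\star)$ for a known integer $Q=O(b\log(1/\tau))$. Set
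\[
\delta=\frac{\gamma}{4Q},
\]
and note that $1/\delta$ is at most polylogarithmic.

For each coordinate, guess the sketch that Lemma~\ref{lem:relative} provides for $\bS^\star$, with this $\delta$ and $r=q^v(R^{j,v,k})$. Form the union of these sketches and of the $b$ statistics $c(S_j)$, each with tolerance $\gamma/2$. For every selection $\bS$ returned by Lemma~\ref{lem:match}, put both $\bS$ and $\bS\cup\bR$ into $\cM$.

Consider the correct guesses and a returned selection $\bS$ that matches $\bS^\star$. The random member is $\bS\cup\bR$ with probability $2\delta$, and $\bS$ otherwise. Its expected excess cost at index $j$ is at most $(\gamma/2+2\delta Q)\,c(S_j^\star)=\gamma\,c(S_j^\star)$.

Now fix a coordinate. If $T(q^\star)=0$, then every set has deficit at most $D(S_j^\star)$ and we are done. Otherwise, let $G=T(q^\star\vee r)-T(q^\star)$. Lemma~\ref{lem:reference} says that $T(r)\ge T(q^\star)-\tau D(S_j^\star)$, and hence
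\[
d(q^\star,r)\le2G+\tau D(S_j^\star).
\]
By Lemma~\ref{lem:relative}, the expected value of $T$ on the random member is at least
\[
(1-2\delta)\,T(q)+2\delta\,T(q\vee r)\ge T(q^\star)+2\delta G-\delta\,d(q^\star,r)\ge T(q^\star)-\tau D(S_j^\star).
\]
Subtracting from $T(a)$ gives the bound on the expected deficit.
\end{proof}

\subsection{Sketching Tail Probabilities}\label{sec:tails}

It remains to prove Lemma~\ref{lem:relative}. Throughout, $k\in[m]$ and $T=T_k$. We need two lemmas. The first says that the gradient of $T$ is stable as long as $T$ and $1-T$ are.

\begin{lemma}\label{lem:rayleigh}
Let $y\le z$ be points of $[0,1]^m$ with $T(y)>0$ and $T(z)<1$. Then, for all $i\in[m]$,
\[
\frac{1-T(z)}{1-T(y)}\,\partial_iT(y)\le\partial_iT(z)\le\frac{T(z)}{T(y)}\,\partial_iT(y).
\]
\end{lemma}

\begin{proof}
We claim that $T\cdot\partial_i\partial_\ell T\le\partial_iT\cdot\partial_\ell T$ everywhere. For $i=\ell$, the left-hand side is $0$. For $i\ne\ell$, let $M$ be the sum of the other $m-2$ bits, and put $A=\Pr[M=k-2]$, $B=\Pr[M=k-1]$, and $C=\Pr[M\ge k]$. Then $T(q)=C+B(q_i+q_\ell)+(A-B)q_iq_\ell$, and so
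\[
\partial_iT\cdot\partial_\ell T-T\cdot\partial_i\partial_\ell T=B^2-(A-B)C .
\]
This is non-negative if $A\le B$. Suppose that $A>B$. The distribution of $M$ is log-concave and supported on an interval, so $\Pr[M=k-1+t]\le B(B/A)^t$ for $t\ge1$. Summing over $t$ gives $C\le B^2/(A-B)$, which proves the claim.

Consequently, $\partial_iT/T$ is non-increasing in every variable wherever $T>0$. This is the upper bound. The lower bound follows by applying the upper bound to $T_{m-k+1}(\mathbf 1-q)=1-T(q)$.
\end{proof}

The second lemma approximates a single tail with small relative error.

\begin{lemma}\label{lem:tail}
Assign a number in $[0,1]$ of polynomial bit length to each chain in each $\cL_i$, and identify a selection with the vector of its $m$ numbers. Let $\xi\in(0,1)$ be such that $1/\xi$ is at most polylogarithmic. One can compute polynomially many sketches such that, for every selection $q^\star$ with $T(q^\star)>0$, one of them guarantees $|T(q)-T(q^\star)|\le\xi\,T(q^\star)$ for all selections $q$ that match $q^\star$.
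\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:relative} assuming Lemma~\ref{lem:tail}]
Let $\kappa$ be $\delta$ divided by a sufficiently large absolute constant. We apply Lemma~\ref{lem:tail} with $\xi=\kappa^2$ to the four quantities
\[
T(q),\qquad 1-T(q),\qquad T(q\vee r),\qquad 1-T(q\vee r).
\]
Each is a tail probability in which the $i$-th parameter depends only on the $i$-th chain, since $1-T(q)=T_{m-k+1}(\mathbf 1-q)$. Each is positive for $q^\star$, since $T(q^\star)>0$ and all entries of $q^\star\vee r$ are below $1$. With $w_i=\partial_iT(r)\ge0$, we also define two fine statistics of tolerance $\kappa$:
\[
F^+(q)=\sum_iw_i(q_i-r_i)^+,\qquad F^-(q)=\sum_iw_i(r_i-q_i)^+ .
\]
Our sketches are all unions of one sketch for each of the four quantities with $F^+$ and $F^-$.

Take the correct union for $q^\star$, and let $q$ match $q^\star$. Write $d=d(q^\star,r)$ and $\mu=\min\{T(q^\star),1-T(q^\star)\}$. Since $0\le T(q^\star\vee r)-T(q^\star)\le d$, we have
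\begin{equation}\label{eq:rough}
|T(q)-T(q^\star)|\le\kappa^2\mu,\qquad |T(q\vee r)-T(q^\star\vee r)|\le\kappa^2(\mu+d).
\end{equation}

\emph{Case 1: $d\ge\kappa\mu$.} Both bounds in~\eqref{eq:rough} are at most $2\kappa d\le\delta d$.

\emph{Case 2: $d<\kappa\mu$.} By~\eqref{eq:rough} and the definition of $d$, the values of $T$ at $r$, $q$, $q^\star$, $q\vee r$, and $q^\star\vee r$ are all within $2\kappa\mu$ of $T(q^\star)$. Let $y\in\{q,q^\star\}$, and let $z$ lie on the segment from $r$ to $y\vee r$ or on the segment from $y$ to $y\vee r$. By monotonicity, $T(z)$ is also within $2\kappa\mu$ of $T(q^\star)$. So both $T$ and $1-T$ vary only by a factor $1\pm O(\kappa)$ over all these points.

Applying Lemma~\ref{lem:rayleigh} to $r\le y\vee r$ and to $z\le y\vee r$ yields $\partial_iT(z)=(1\pm O(\kappa))w_i$. We integrate along the two segments and obtain
\[
T(y\vee r)-T(r)=(1\pm O(\kappa))F^+(y),\qquad T(y\vee r)-T(y)=(1\pm O(\kappa))F^-(y).
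\]
Now $q$ and $q^\star$ match in $F^+$ and $F^-$, and for $y=q^\star$ the two left-hand sides sum to $d$. Each left-hand side therefore changes by only $O(\kappa)d$ when $q^\star$ is replaced by $q$. Since $T(r)$ is fixed, so do $T(y\vee r)$ and $T(y)$.
\end{proof}

For the proof of Lemma~\ref{lem:tail}, we use a theorem of Darroch~\cite{Dar64}: if a sum of independent bits has integer mean, then this mean is a mode.

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
There is one sketch for each value of a tilting parameter $\rho\ge1$. For a selection $q$, let
\[
Z=\prod_i(1-q_i+\rho q_i),\qquad y_i=\frac{\rho q_i}{1-q_i+\rho q_i},
\]
and let $M$ be a sum of independent bits with means $y_i$. Then
\begin{equation}\label{eq:tilt}
T(q)=\rho^{-k}ZH,\qquad\text{where}\quad H=\sum_{t=k}^m\rho^{k-t}\Pr[M=t].
\end{equation}
Starred symbols refer to $q^\star$.

\emph{The choice of $\rho$.} We use powers of $1+1/(100m^2)$. The derivative of $\E[M^\star]$ with respect to $\ln\rho$ is the variance of $M^\star$, so one step increases $\E[M^\star]$ by at most $1/(100m)$. At least $k$ entries of $q^\star$ are positive. Hence $\E[M^\star]\ge k-1/(100m)$ once $\rho\ge100m^2/q_{\min}$, where $q_{\min}$ is the smallest positive assigned number. This takes polynomially many steps. For the first power at which the inequality holds,
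\begin{equation}\label{eq:rho}
\text{either}\quad k-\tfrac1{100m}\le\E[M^\star]\le k,\qquad\text{or}\quad\rho=1\text{ and }\E[M^\star]>k .
\end{equation}
We analyze the sketch for this $\rho$.

\emph{The sketch.} Let $\xi_0\in(0,1)$ be fixed later, with $1/\xi_0$ polylogarithmic. Put $B=4\ln(2e^4/\xi_0)$. Let $\theta$ be the largest power of $1/2$ with $8e^{9B}\sqrt\theta\le\xi_0$, and let $K=2+\log_2(1/\theta)$. Then $1/\theta$ is polylogarithmic and $K=O(\log\log I)$.

Call $i$ \emph{low} if $y_i\le1/2$, and \emph{high} otherwise. Let $\sigma_i=\min\{y_i,1-y_i\}$. For each of the two groups, let $P_\ell$ be the sum of $\sigma_i^\ell$ over the group. The sketch ensures the following:
\begin{itemize}
\item[(i)] $|\ln Z-\ln Z^\star|\le\theta$;
\item[(ii)] $q$ and $q^\star$ have the same number $m'$ of high indices;
\item[(iii)] $|P_1-P_1^\star|\le\theta$ for each group;
\item[(iv)] $|P_\ell-P_\ell^\star|\le\theta(P_\ell^\star+1)$ for each group and $2\le\ell\le K$.
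\end{itemize}
The quantities in (i)--(iii) are polynomially bounded sums of non-negative terms, so four fine statistics suffice. In (i), we use rational approximations of the logarithms with error at most $\theta/(4m)$. For (iv), we add $\theta/m$ to the contribution of every index, which gives coarse statistics of tolerance $\theta$.

Let $q$ match $q^\star$, and put $W=2+\sum_i\sigma_i^\star$. Then $W-4\le\sum_i\sigma_i\le W$. For $\omega\in[-\pi,\pi]$, let $\zeta=e^{\iu\omega}-1$, so that $2|\omega|/\pi\le|\zeta|\le\min\{|\omega|,2\}$. The characteristic function of $M$ is
\[
\chi(\omega)=e^{\iu\omega m'}\prod_{i\text{ low}}(1+\sigma_i\zeta)\prod_{i\text{ high}}(1+\sigma_i\bar\zeta).
\]
Since $|1+\sigma_i\zeta|^2=1-\sigma_i(1-\sigma_i)|\zeta|^2\le e^{-\sigma_i|\zeta|^2/2}$, we have
\begin{equation}\label{eq:decay}
|\chi(\omega)|,\ |\chi^\star(\omega)|\le e^4e^{-W|\zeta|^2/4}.
\end{equation}

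\begin{claim}\label{cl:fourier}
$|\chi(\omega)-\chi^\star(\omega)|\le\xi_0$ for all $\omega$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:fourier}]\renewcommand{\qedsymbol}{$\diamond$}
If $W|\zeta|^2>B$, this follows from~\eqref{eq:decay}. So assume that $|\zeta|\le R:=\min\{2,\sqrt{B/W}\}$. Fix one of the two groups, and consider the entire function
\[
\Psi(z)=\prod_i(1+\sigma_iz)e^{-\sigma_iz},
\]
where the product is over the group. The inequality $|(1+u)e^{-u}|\le e^{|u|^2/2}$ gives $|\Psi(z)|,|\Psi^\star(z)|\le e^{W|z|^2}$. In particular, $|\Psi-\Psi^\star|\le2e^{16B}$ on the circle $|z|=4R$.

On the circle $|z|=R/4\le1/2$, we have $\log\Psi(z)=-\sum_{\ell\ge2}P_\ell(-z)^\ell/\ell$. Moreover, $|P_\ell-P_\ell^\star|$ is at most $\theta W$ for $\ell\le K$ and at most $W$ for $\ell>K$. Therefore
\[
|\log\Psi(z)-\log\Psi^\star(z)|\le W|z|^2\big(\theta+2^{2-K}\big)\le B\theta ,
\]
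and so $|\Psi-\Psi^\star|\le e^BB\theta\le e^{2B}\theta$ on this circle. By Hadamard's three-circle theorem and the maximum principle, $|\Psi-\Psi^\star|\le2e^{9B}\sqrt\theta$ on the disc $|z|\le R$.

The factor of $\chi$ that belongs to the group is $e^{P_1z}\Psi(z)$ with $z\in\{\zeta,\bar\zeta\}$. Since $\mathrm{Re}\,z\le0$, we have $|e^{P_1z}|\le1$, and (iii) gives $|e^{P_1z}-e^{P_1^\star z}|\le2\theta$. So this factor differs from its starred version by at most $2e^{9B}\sqrt\theta+2\theta e^B\le\xi_0/2$. The factors of both groups have modulus at most $1$, and the claim follows from (ii).
\end{proof}

By Claim~\ref{cl:fourier} and~\eqref{eq:decay}, taking the geometric mean of the two bounds,
\[
|\chi-\chi^\star|=O\big(\sqrt{\xi_0}\,e^{-W\omega^2/(2\pi^2)}\big).
\]
Fourier inversion shows that $\Pr[M=t]$ and $\Pr[M^\star=t]$ differ by $O(\sqrt{\xi_0/W})$ for every $t$. For an interval $J\subseteq\{0,\dots,m\}$, we have $|\sum_{t\in J}e^{-\iu t\omega}|\le\min\{m+1,\pi/|\omega|\}$. So $\Pr[M\in J]$ and $\Pr[M^\star\in J]$ differ by $O(\xi_0\log(2m))$.

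Let $\Lambda=\sum_{t\ge0}\rho^{-t}\in[1,\infty]$. The quantity $H$ is a combination of point probabilities with total weight at most $\Lambda$. It is also a convex combination of interval probabilities. Hence
\begin{equation}\label{eq:error}
|H-H^\star|\le O\big(\sqrt{\xi_0}\log(2m)\big)\cdot\min\{1,\Lambda/\sqrt W\}.
\end{equation}

\begin{claim}\label{cl:lower}
$H^\star=\Omega(\min\{1,\Lambda/\sqrt W\})$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:lower}]\renewcommand{\qedsymbol}{$\diamond$}
Consider the first case of~\eqref{eq:rho}. Raise the means of the bits by a total of at most $1/(100m)$, so that they sum to $k$. The new sum has variance at most $W$. By Chebyshev's inequality, it lies with probability at least $3/4$ in a set of at most $5\sqrt W$ integers. By Darroch's theorem, it thus equals $k$ with probability at least $3/(20\sqrt W)$. It can be coupled to differ from $M^\star$ with probability at most $1/(100m)\le1/(20\sqrt W)$. Hence $\Pr[M^\star=k]\ge1/(10\sqrt W)$.

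By Fourier inversion and~\eqref{eq:decay}, consecutive point probabilities of $M^\star$ differ by at most $\frac1{2\pi}\int|\zeta||\chi^\star|\,d\omega=O(1/W)$. So there is an integer $w\ge1$ with $w=\Omega(\sqrt W)$ such that $\Pr[M^\star=t]\ge1/(20\sqrt W)$ for $k\le t<k+w$. Since $\sum_{t=0}^{w-1}\rho^{-t}\ge(1-1/e)\min\{w,\Lambda\}$, the claim follows.

In the second case of~\eqref{eq:rho}, we have $\Lambda=\infty$ and $H^\star=\Pr[M^\star\ge k]$. Lowering the means until they sum to $k$ can only decrease this probability. The argument above, applied to the lowered means, then shows that it is $\Omega(1)$.
\end{proof}

Combining~\eqref{eq:tilt}, (i), \eqref{eq:error}, and Claim~\ref{cl:lower} gives $T(q)=\big(1\pm O(\sqrt{\xi_0}\log(2m))\big)T(q^\star)$. It remains to choose $\xi_0$ as a sufficiently small constant times $\xi^2/\log^2(2m)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:ptas}.

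\subsection{Graphs of Bounded Treewidth}

\msomain*

\begin{proof}
We use the automata form of Courcelle's theorem~\cite{Cou90,ALS91}, together with Bodlaender's algorithm for tree decompositions~\cite{Bod96}. For fixed $\psi$ and $w$, these give a deterministic bottom-up finite tree automaton and a polynomial-time map from labeled graphs of treewidth at most $w$ to labeled binary trees. Distinct vertices and edges of the graph are represented by distinct nodes of the tree. The automaton accepts the tree with the representatives of a set $X$ marked iff $\psi(X)$ holds.

Each transition of the automaton depends on the states of at most two children and on at most one variable, which is read nowhere else. It can be simulated by two table gates whose values are states or pairs of states. A final table gate checks acceptance. So $f$ has a read-once formula whose width depends only on $\psi$ and $w$, and Theorem~\ref{thm:ptas} applies.
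\end{proof}

\section{Hardness}

\hardmain*

Moving free tests to the front never increases the cost of a policy. In both reductions, we therefore consider only policies that start with all free tests.

\begin{proof}
For the first statement, we reduce from Subset Sum, with positive integers $a_1,\dots,a_{n-1}\le A$ and target $A$. We add the useless item $a_n=6A$ and let
\[
f=(z\wedge x_1\wedge\dots\wedge x_n)\vee(z'\wedge y).
\]
For now, let $x_i$ have cost $c_i=a_i/(eA)$ and probability $p_i=e^{-a_i/A}$. Put $C=\sum_ic_i$, which lies in $[6/e,n+2]$, and $M=1000(n+2)A^2$. The variable $y$ has cost $M$ and probability $1/2$. The variables $z$ and $z'$ are free and have probabilities $1/M$ and $1/2$, respectively.

Consider a policy $\pi$, and let $S$ be the set of indices $i$ for which $x_i$ precedes $y$. Suppose that $S\ne[n]$, and put $\Pi=\prod_{i\in S}p_i$. The expected cost, conditioned on $(z,z')$, is as follows:
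\begin{itemize}
\item for $(0,0)$, it is $0$;
\item for $(0,1)$, it is $c(S)+M$;
\item for $(1,0)$, it lies in $[M\Pi,M\Pi+C]$, because $y$ is reached iff all variables in $S$ are $1$;
\item for $(1,1)$, it lies in $[M,M+C]$, because $y$ is always reached.
\end{itemize}
With $\phi(u)=u/e+e^{-u}$, this gives
\[
2\E[\cost(\pi)]=M+c(S)+\Pi\pm\frac{3C}{M}=M+\phi\Big(\sum_{i\in S}a_i/A\Big)\pm\frac{3C}{M}.
\]
If $S=[n]$, the case $(0,1)$ alone gives $2\E[\cost(\pi)]\ge(1-1/M)(M+C)>M+1$.

The function $\phi$ is convex and has its minimum $2/e$ at $u=1$. For $|t|\le1$, it satisfies $\phi(1+t)\ge2/e+t^2/(3e)$. Hence $2\,\OPT\le M+2/e+3/(1000A^2)$ if some subset sums to $A$, and $2\,\OPT\ge M+2/e+1/(10A^2)$ otherwise. Rounding the $c_i$ and $p_i$ to polynomially many bits changes the expected cost of each policy by less than $1/(100A^2)$, so the gap persists. Since the expected cost of a given policy can be computed in polynomial time, the first statement follows.

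For the second statement, we reduce from Min Sum Set Cover. There, sets $F_1,\dots,F_n$ that cover a universe must be ordered so as to minimize the sum, over all elements, of the position of the first set containing the element. It is NP-hard to approximate this problem within any constant below $4$~\cite{FLT04}.

Let $\ell$ be the smallest integer such that the universe has at most $2^\ell$ elements. We use $\ell$ free fair bits to encode a uniformly random index. If the index is not an element, then $f=0$. If it is the element $u$, then $f=\bigvee_{i:\,u\in F_i}x_i$. Each $x_i$ has cost $1$ and probability $1-\eta/n$, for a small constant $\eta>0$. A path of table gates of width $2^\ell+1$ computes $f$: it first assembles the index, and then reads $x_1,\dots,x_n$, moving to an absorbing value at the first $i$ with $u\in F_i$ and $x_i=1$.

Given $u$, let $t_u\ge1$ be the position, among the paid tests, of the first $x_i$ with $u\in F_i$. The expected cost given $u$ lies between $t_u$ and $t_u+\eta$. So the expected cost of the policy is within a factor $1+\eta$ of $2^{-\ell}\sum_ut_u$. Choosing $\eta$ small in terms of $\eps$ completes the proof.
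\end{proof}

\section{Conclusion}

For read-once formulas of constant width, an optimal non-adaptive policy is NP-hard to compute but can be approximated arbitrarily well. Our hardness proof uses large numbers and an exponentially small gap. It therefore excludes neither an FPTAS nor an exact algorithm for unit costs.

We also do not know whether Theorem~\ref{thm:ptas} extends to formulas with arbitrary symmetric gates or with weighted threshold gates. Our error-cancellation argument uses the type of a gate mainly through Lemma~\ref{lem:relative}. Proving an analogue of that lemma for these gates would be the natural first step.

\end{document}
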